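\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A level curve proof of the Jenkins-Serrin theorem over domains in a
Riemannian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Jenkins and Serrin \cite{JS} determined when a bounded planar domain carries a
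minimal graph with the values $+\infty$ and $-\infty$ on given boundary
segments, and with given continuous values on the remaining convex arcs. The
answer is a list of inequalities between lengths, two for each inscribed polygon.

Their theorem was carried over to convex domains of $\HH$ by Nelli and Rosenberg
\cite{NR}, to convex domains of a Riemannian surface $\M$ by Pinheiro
\cite{Pin}, and to ideal polygons by Collin and Rosenberg \cite{CR}. Mazet,
Rodr\'\i guez and Rosenberg \cite{MRR} then treated non-convex bounded domains
of $\M$, and unbounded domains of $\HH$ which may have arcs at infinity. These
results, Theorems 3.3, 4.9 and 4.12 of \cite{MRR}, are the subject of this paper.

The hard part is to show that the solutions with truncated data converge. In
\cite{MRR} this is done for bounded domains in four cases, using the structure
of the divergence set of a monotone sequence. For unbounded domains it is done
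with Mazet's divergence lines \cite{Maz}, which rest on curvature estimates for
stable surfaces. That method was developed further in \cite{MRR2}, and by Del
Prete, Manzano and Nelli \cite{DMN}, who also point out a flaw in the argument
of \cite{MRR} for bounded domains. Eichmair and Metzger \cite{EM} use instead
the regularity theory of almost minimizing boundaries. In Euclidean space, a
proof by geometric measure theory goes back to Massari \cite{Mas} and Giusti
\cite{Giu}.

We prove the three theorems by one elementary argument about curves in $\M$. It
starts from the inequality
\[
|\nabla u|\left(1-\frac{|\nabla u|}{\sqrt{1+|\nabla u|^2}}\right)\le 1 .
\]
By the coarea formula, every long interval of heights therefore contains a level
whose flux is almost equal to its length. If the truncated solutions are
unbounded, we select one such level for each of them. The triangle inequality
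shows that these curves converge to disjoint geodesics. Since they are level
sets, the limit bounds a domain, and this domain is an inscribed polygon which
violates the hypothesis. We need no curvature estimates, geometric measure
theory, Scherk type barriers or monotone sequences. We never describe the set
where the sequence diverges, and no separate argument is needed to keep
geodesics from ending inside an edge. All that we quote on minimal graphs is
Theorem~\ref{th:classical}, which is local and concerns finite values.

Several ideas are borrowed. The conjugate function, the flux proofs of necessity
and uniqueness, and the plan of getting a forbidden polygon from a divergent
sequence come from \cite{JS}. The truncation by horocycles comes from \cite{CR}.
Proposition~\ref{prop:level} is a substitute for the divergence lines of
\cite{Maz,MRR} and for the minimizing sets of \cite{Mas,Giu}. Its proof uses the
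fact that two curves along which a $1$-Lipschitz function has slope one cannot
cross. This is familiar for transport rays \cite{CFM} and for level lines in
least gradient problems \cite{DG}.

\section{Preliminaries}\label{sec:prel}

Let $\M$ be a Riemannian surface. For a smooth function $u$ we write
$X_u=\nabla u/\sqrt{1+|\nabla u|^2}$, and we call $u$ a \emph{minimal graph} if
$\Div X_u=0$. The following facts are classical; see \cite{GT} for the first and
\cite{Sp,Pin} for the other two.

\begin{theorem}\label{th:classical}\mbox{}
\begin{itemize}
\item[(i)] {\rm(Maximum principle)} If $\Div X_v\ge\Div X_u$ on a domain and
$v-u$ attains its maximum there, then $v-u$ is constant.
\item[(ii)] {\rm(Compactness)} A locally uniformly bounded sequence of minimal
graphs has a subsequence which converges locally uniformly to a minimal graph.
\item[(iii)] Every continuous function on the boundary of a sufficiently small
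geodesic disk extends continuously to a minimal graph on the disk.
\end{itemize}
\end{theorem}

Throughout, $\Omega\subset\M$ is a domain, bounded or not, whose boundary
consists of finitely many disjoint open arcs which are convex towards $\Omega$
(the \emph{edges}) and of their endpoints (the \emph{vertices}). Geodesics count
as convex. An edge may also be a closed curve. An arc with $\Omega$ on both
sides counts as two edges, each seen from its own side. We denote by $\Omega^*$
the union of $\Omega$ and its edges.

Convexity of the edges means that each $p\in\Omega^*$ is the center of
arbitrarily small closed, strongly convex geodesic disks $\Delta$ such that
$\Delta\cap\Omega$ is convex and $\Delta^*=\Delta\cap\Omega^*$ is its closure.
We call these \emph{small disks}. As for any convex set, if $p$ is on an edge
then $\Delta\cap\Omega$ lies on one side of some diameter. Also, an open
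geodesic arc in $\Omega^*$ which meets an edge is contained in that edge.

\subsection{Barriers and bounded data}

We use the classical logarithmic barrier (compare \cite[Chapter 14]{GT}).

\begin{lemma}\label{lem:barrier}
Let $\Delta$ be a small disk centered at a point $p$ of an edge, and let
$\Lambda>0$. There are an open set $N\subset\Delta\cap\Omega$, containing all
points of $\Omega$ near $p$, and a smooth function $w:N\to[0,\Lambda)$ with
$\Div X_w\le0$, which tends to $0$ at $p$ and to $\Lambda$ on
$\partial N\cap\Omega$.
\end{lemma}

\begin{proof}
Take Fermi coordinates $(x,y)$ at $p$ along a diameter, with $y>0$ in $\Omega$.
Let $\kappa$ be the Gauss curvature. Fix $k$ large, and then $\lambda>0$ with
$\lambda^2-2\lambda k>\max_\Delta|\kappa|$. On the compact set
$\{kx^2\le z\le\Lambda\}$, the function $\varphi=e^{\lambda(z-kx^2)}-1\ge0$
satisfies
\[
\varphi_{xx}+\varphi_{zz}+\kappa\varphi\ge
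(\lambda^2-2\lambda k-|\kappa|)(\varphi+1)>0 .
\]
The left side is the Jacobi operator of the totally geodesic surface
$\{y=0\}\subset\M\times\R$, applied to $\varphi$. So for small $\ve>0$ the mean
curvature vector of $\{y=\ve\varphi(x,z)\}$ points towards increasing $y$, and
hence downwards, as $\varphi_z>0$. This surface is the graph of
$w=kx^2+\lambda^{-1}\log(1+y/\ve)$. Take $N=\Omega\cap\{w<\Lambda\}$.
\end{proof}

Let $u$ be a minimal graph with $u\le c+\Lambda$ on $\Delta\cap\Omega$, and with
$\limsup u\le c$ at the points of the edge in $\Delta$. The maximum principle
gives
\begin{equation}\label{eq:barrier}
u\le c+w\quad\text{on }N.
\end{equation}

\begin{lemma}\label{lem:perron}
Let $f$ be a continuous function on the edges with $|f|\le n$. There is a
minimal graph $u$ on $\Omega$, continuous on $\Omega^*$, with $|u|\le n$ and
$u=f$ on the edges.
\end{lemma}

\begin{proof}
Consider the continuous subsolutions $v\le n$, in the sense of Perron, with
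$\limsup v\le f$ at each point of the edges. The constant $-n$ is one of them.
By Theorem~\ref{th:classical} and Perron's argument \cite[Section 2.8]{GT},
their supremum $u$ is a minimal graph. Given $p$ on an edge and $\ve>0$, choose
$\Delta$ on which $|f-f(p)|\le\ve$, and take $\Lambda=2n$. Each $v$ satisfies
\eqref{eq:barrier} with $c=f(p)+\ve$. The function $\max\{-n,f(p)-\ve-w\}$,
extended by $-n$, belongs to the family. Hence $|u-f(p)|\le\ve+w$ on $N$.
\end{proof}

\subsection{Flux}

Let $u$ be a minimal graph on $\Omega$. Orient a small disk $\Delta$, and let
$J$ be the rotation by $\pi/2$. The form $\langle X_u,J\,\cdot\,\rangle$ is
closed, so on $\Delta\cap\Omega$ it has a primitive $\psi$, the \emph{conjugate
function}. Since $|X_u|<1$ and $\Delta\cap\Omega$ is convex, $\psi$ extends to a
$1$-Lipschitz function on $\Delta^*$.

For an arc from $q$ to $q'$ in $\Delta^*$, we call $\psi(q')-\psi(q)$ the
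\emph{flux} of $u$ towards the left of the arc. By subdivision, this defines the
flux $F_u(T)$ across every compact piecewise smooth arc $T\subset\Omega^*$ with
a chosen unit normal $\nu$. It does not depend on the local orientations, and it
equals $\int_T\langle X_u,\nu\rangle$ when $T\subset\Omega$. On the boundary of
a domain we always choose the outer normal. We have $|F_u(T)|\le|T|$, where
$|T|$ is the length, and the inequality is strict when $T\subset\Omega$. By
subdivision again, $F_u(\partial Q)=0$ for every compact piecewise smooth region
$Q\subset\Omega^*$.

The next lemma is the usual uniqueness computation. We state it for a
subsolution so that it also applies to the barrier.

\begin{lemma}\label{lem:comp}
Let $u$ be a minimal graph on $\Omega$. Let $\Div X_v\ge0$ on an open set
$N\subset\Omega$, with $v<u$ near $\partial N\cap\Omega$. Put
$\eta=\min\{1,(v-u)^+\}$ on $N$ and $\eta=0$ on $\Omega\setminus N$. Assume that
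each point of an edge near which $\eta\not\equiv0$ is interior to a geodesic
subarc $T$ of the edge such that
\begin{itemize}
\item either $F_u(T)=|T|$,
\item or $v$ is a minimal graph on $N=\Omega$ and $F_v(T)=-|T|$.
\end{itemize}
Then, for every Lipschitz function $\zeta\ge0$ with compact support in
$\Omega^*$,
\[
\int_N\zeta\,\langle X_v-X_u,\nabla\eta\rangle\le2\int_N|\nabla\zeta| .
\]
Moreover $\langle X_v-X_u,\nabla\eta\rangle>0$ almost everywhere on
$\{\nabla\eta\ne0\}$.
\end{lemma}

\begin{proof}
The last assertion follows from the strict convexity of
$\xi\mapsto\sqrt{1+|\xi|^2}$. Let $y$ be the distance to $\partial\Omega$ and
$\chi=\min\{1,(y/s-1)^+\}$, with $s>0$. We test $\Div(X_v-X_u)\ge0$ against
$\chi\zeta\eta$, which has compact support in $N$, and get
\[
\int_N\chi\zeta\,\langle X_v-X_u,\nabla\eta\rangle\le2\int_N|\nabla\zeta|
+\frac1s\int_{\{s<y<2s\}}\zeta\eta\,\langle X_u-X_v,\nabla y\rangle .
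\]
For small $s$, the last integrand is supported in strips along finitely many of
the arcs $T$. If $F_u(T)=|T|$, we bound $\langle X_u-X_v,\nabla y\rangle$ by the
positive function $1+\langle X_u,\nabla y\rangle$. The integral of this function
over the parallel arc $T_y$ at distance $y$ is $|T_y|-F_u(T_y)$, which tends to
$0$ with $y$ because $\psi$ is continuous. If $F_v(T)=-|T|$, we use
$1-\langle X_v,\nabla y\rangle$ in the same way. Now let $s\to0$.
\end{proof}

\begin{corollary}\label{cor:strict}
If a minimal graph $u$ extends continuously to an edge, then $|F_u(T)|<|T|$ for
every compact geodesic subarc $T$ of this edge.
\end{corollary}

\begin{proof}
If not, we may assume $F_u(T)=|T|$, replacing $u$ by $-u$ if necessary. Take $p$
inside $T$ and a small disk $\Delta$ at $p$ which meets $\partial\Omega$ only
inside $T$. Let $|u|\le m$ on $\Delta\cap\Omega$, and take $w$ from
Lemma~\ref{lem:barrier} with $\Lambda=2m+2$. Lemma~\ref{lem:comp}, with
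$v=m+1-w$ and $\zeta=1$ on $N$, shows that $\eta$ is constant on $\Omega$. But
$\eta>0$ near $p$ and $\eta=0$ outside $N$.
\end{proof}

\section{Convergence of level curves}\label{sec:level}

We say that sets $\Gamma_n\subset\Omega^*$ \emph{converge} to a closed subset
$\Gamma$ of $\Omega^*$ if each point of $\Gamma$ is a limit of points
$x_n\in\Gamma_n$, and each compact subset of $\Omega^*\setminus\Gamma$ misses
$\Gamma_n$ for large $n$. Every sequence of sets has a convergent subsequence.
When $\Gamma_n=\{x\in\Omega: u_n(x)=t_n\}$, we call a component of
$\Omega\setminus\Gamma$ \emph{positive} (resp.\ \emph{negative}) if, on each of
its compact subsets, $u_n>t_n$ (resp.\ $u_n<t_n$) for large $n$.

\begin{proposition}\label{prop:level}
Let $u_n$ be minimal graphs on $\Omega$, and $I_n$ compact intervals with
$|I_n|\to\infty$. Assume that
\begin{itemize}
\item[{\rm(H)}] for each compact $K\subset\Omega^*$, the set
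$\{x\in K\cap\Omega: u_n(x)\in I_n\}$ is compact for large $n$.
\end{itemize}
Then, along a subsequence, there are $t_n\in I_n$ such that the sets
$\Gamma_n=\{u_n=t_n\}$ converge to a set $\Gamma$ with the following properties.
\begin{enumerate}
\item $\Gamma$ is a locally finite disjoint union of geodesics without
endpoints, properly embedded in $\Omega^*$. Each of them lies in $\Omega$ or is
a whole edge.
\item Every component of $\Omega\setminus\Gamma$ is positive or negative. The
two sides of a geodesic of $\Gamma\cap\Omega$ have opposite signs.
\item Let $p$ be a point of an edge $e$. Suppose that, for each large $n$, we
have $u_n<t_n$ (resp.\ $u_n>t_n$) near $p$. Then the component of
$\Omega\setminus\Gamma$ adjacent to $e$ is positive (resp.\ negative) if and
only if $e\subset\Gamma$.
\item If a compact arc $T\subset\Gamma$ lies in the boundary of a positive
(resp.\ negative) component, then $F_{u_n}(T)\to-|T|$ (resp.\ $|T|$), for the
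outer normal of this component.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf $\star$ First step: choice of the levels.}
Exhaust $\Omega^*$ by compact sets $K_n$, so slowly that
$\ve_n=\Area(K_n)/|I_n|\to0$. By the coarea formula,
\[
\int_{I_n}\Big(\int_{\{u_n=t\}\cap K_n}(1-|X_{u_n}|)\,ds\Big)dt\le
\int_{K_n\cap\Omega}|\nabla u_n|\,(1-|X_{u_n}|)\le\Area(K_n).
\]
By Sard's theorem, $u_n$ has a regular value $t_n\in I_n$ with
\begin{equation}\label{eq:defect}
\int_{\Gamma_n\cap K_n}(1-|X_{u_n}|)\,ds\le\ve_n .
\end{equation}
We pass to a subsequence such that $\Gamma_n$ converges to a set $\Gamma$. By a
diagonal argument we also make the sign of $u_n-t_n$ eventually constant at one
point of each component of $\Omega\setminus\Gamma$. Each component is then
positive or negative.

\medskip\noindent
{\bf $\star$ Second step: the level curves straighten.}
Fix $p\in\Gamma$ and an oriented small disk $\Delta$ of center $p$ and radius
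$r$. Let $\psi_n$ be the conjugate function of $u_n$ with $\psi_n(p)=0$. For
large $n$ we have $\Delta^*\subset K_n$, and $\Gamma_n\cap\Delta$ is compact by
(H). It contains no closed curve, by the maximum principle. So the components of
$\Gamma_n$ in the interior of $\Delta$ are arcs with both ends on
$\partial\Delta$. We call them \emph{strands}, and orient them with
$\{u_n>t_n\}$ on their left. Along a strand, $d\psi_n/ds=|X_{u_n}|$. Hence, for
a subarc of length $l$ running from $q$ to $q'$, \eqref{eq:defect} gives
\begin{equation}\label{eq:calib}
l-\ve_n\le\psi_n(q')-\psi_n(q)\le d(q,q').
\end{equation}

Since $p\in\Gamma$, there are strands $\sigma_n$ with $d(p,\sigma_n)\to0$.
Parametrize $\sigma_n$ by arc length from a point nearest to $p$. Each of its
two halves has length at least $r-o(1)$, and its total length is at most
$2r+\ve_n$. By \eqref{eq:calib} and the Arzel\`a-Ascoli theorem, a subsequence
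converges uniformly to a diameter $L:[-r,r]\to\Delta^*$, and
\begin{equation}\label{eq:slope}
\psi_n(L(s))\to s\qquad(-r\le s\le r).
\end{equation}
We keep this subsequence for the moment. Let $L'$ be any diameter obtained in
the same way from a further subsequence and any strands approaching $p$. Then
\[
2r=\lim\big(\psi_n(L'(r))-\psi_n(L(-r))\big)\le d(L(-r),L'(r)).
\]
So the broken geodesic from $L(-r)$ through $p$ to $L'(r)$ is minimizing. It has
no corner, and $L'=L$. Thus all strands approaching $p$ converge to $L$,
\emph{with the same orientation}.

\medskip\noindent
{\bf $\star$ Third step: only one strand approaches $p$.}
We show that there is a smaller concentric open disk $\Delta'$ which, for large
$n$, meets no strand but $\sigma_n$. Otherwise, along a subsequence, there are
segments in $\Omega$ which shrink to $p$ and join two different strands.
Shortening them, we get segments which join different strands $\tau_n,\tau_n'$
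and whose interiors miss $\Gamma_n$. The sign of $u_n-t_n$ is constant inside
such a segment. So each of $\tau_n,\tau_n'$ lies to the left of the other, or
each lies to the right of the other. In both cases their two initial points
separate their two final points on $\partial\Delta$. This is impossible for
large $n$, since the initial points tend to $L(-r)$ and the final points tend to
$L(r)$.

\medskip\noindent
{\bf $\star$ Fourth step: conclusion.}
We now have $\Gamma\cap\Delta'=L\cap\Delta'$. As $\Gamma$ is closed, and a
geodesic in $\Omega^*$ which meets an edge stays in it, this proves item 1.

The set $\Delta'\cap\Omega$ is convex and meets only the strand $\sigma_n$. So,
in this set, $u_n>t_n$ on the left of $\sigma_n$ and $u_n<t_n$ on its right.
Since $\sigma_n\to L$, the part of $\Delta'\cap\Omega$ on the left of $L$ is
positive and the part on the right is negative. This proves item 2. It also
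shows that the oriented diameter $L$ is determined by $\Gamma$ and the signs.
Hence \eqref{eq:slope} holds along the whole sequence of the first step. It says
that the flux across a subarc of $L$, towards the left, tends to the length of
the subarc. Item 4 follows by subdividing $T$.

Finally let $p$ be as in item 3, say with $u_n<t_n$ near $p$. If
$e\not\subset\Gamma$, then $p\notin\Gamma$. So $\Gamma_n$ eventually misses a
fixed small disk at $p$, and the adjacent component is negative. If
$e\subset\Gamma$, then $L\subset e$. The half of $\Delta$ outside $\Omega$ misses
$\sigma_n$, so it lies on the same side of $\sigma_n$ as the points very close
to $p$, which is the right side. Hence $\Delta'\cap\Omega$ is on the left of
$L$, and it is positive.
\end{proof}

\begin{corollary}\label{cor:inf}
Let $u$ be a minimal graph on $\Omega$ which, on each edge, extends continuously
or tends to $+\infty$ or tends to $-\infty$. If $u$ tends to $\pm\infty$ on the
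edge $e$, then $F_u(T)=\pm|T|$ for each compact arc $T\subset e$.
\end{corollary}

\begin{proof}
Say that $u$ tends to $+\infty$ on $e$. Apply the proposition with $u_n=u$ and
$I_n=[n,2n]$. Then $\Gamma\cap\Omega$ is empty and $\Omega$ is negative. Item 3
gives $e\subset\Gamma$, and item 4 gives the flux.
\end{proof}

\section{The Jenkins-Serrin theorem on $\M\times\R$}\label{sec:bounded}

In this section $\overline\Omega$ is compact and has at least one edge. The
edges are divided into geodesics $A_i$, geodesics $B_i$ and convex arcs $C_i$.
We write $A$, $B$, $C$ for the unions of the three families. A continuous
function $f$, not necessarily bounded, is given on $C$.

\begin{definition}
A \emph{solution of the Dirichlet problem} is a minimal graph on $\Omega$ with
boundary values $+\infty$ on $A$, $-\infty$ on $B$ and $f$ on $C$.

An \emph{inscribed polygon} is a domain $\PP\subset\Omega$ bounded by vertices
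of $\Omega$ and by finitely many disjoint geodesics, its \emph{sides}. Each side
is closed or joins two vertices, possibly equal.
\end{definition}

A side lies in $\Omega$ or is an edge. We put $\gamma=|\partial\PP|$,
$\alpha=|\partial\PP\cap A|$ and $\beta=|\partial\PP\cap B|$. If we remove from
$\PP$ the disks of radius $\ve$ about the vertices and let $\ve\to0$, we see
that every minimal graph $u$ on $\Omega$ satisfies
\begin{equation}\label{eq:balance}
F_u(\partial\PP)=0 .
\end{equation}

\begin{theorem}\label{th:bounded}
If $C\neq\emptyset$, the Dirichlet problem has a solution if and only if every
inscribed polygon satisfies
\begin{equation}\label{eq:JS}
2\alpha<\gamma\qquad\text{and}\qquad2\beta<\gamma .
\end{equation}
The solution is then unique.

If $C=\emptyset$, it has a solution if and only if $\alpha=\beta$ for
$\PP=\Omega$ and every other inscribed polygon satisfies \eqref{eq:JS}. The
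solution is then unique up to an additive constant.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.3]{MRR}, without the connectedness assumption called
(C1) there and without any assumption on the corners. That (C1) can be dropped
is known from \cite{EM,DMN}.
\end{remark}

\begin{proof}
{\bf $\star$ Uniqueness.}
Let $u,v$ be solutions and $c\in\R$, with $c>0$ if $C\ne\emptyset$. By
Corollary~\ref{cor:inf}, Lemma~\ref{lem:comp} applies to $u$ and $v-c$ on
$N=\Omega$. Let $\zeta$ be $0$ within distance $\ve$ of the vertices and $1$
beyond distance $2\ve$, with $\int|\nabla\zeta|=O(\ve)$. Letting $\ve\to0$, we
find that $\min\{1,(v-u-c)^+\}$ is constant. If $C=\emptyset$ this holds for
every $c$, so $v-u$ is constant. If $C\ne\emptyset$ the constant is $0$ for
every $c>0$. So $v\le u$, and $v=u$ by symmetry.

\medskip\noindent
{\bf $\star$ The conditions are necessary.}
Let $u$ be a solution. If $C=\emptyset$ and $\PP=\Omega$, then
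\eqref{eq:balance} and Corollary~\ref{cor:inf} give $\alpha=\beta$. In all other
cases $\PP$ has a side in $\Omega$ or in $C$. A compact arc $T$ of this side has
$\delta=|T|-|F_u(T)|>0$, by Corollary~\ref{cor:strict} if $T\subset C$. Hence
\[
\alpha=F_u(\partial\PP\cap A)=-F_u(\partial\PP\setminus A)\le
\gamma-\alpha-\delta .
\]
The inequality for $\beta$ is obtained in the same way.

\medskip\noindent
{\bf $\star$ The conditions are sufficient.}
Lemma~\ref{lem:perron} gives a minimal graph $u_n$ with $|u_n|\le n$, equal to
$n$ on $A$, to $-n$ on $B$, and to $f$ truncated at $\pm n$ on $C$. If
$C\neq\emptyset$, fix $x_0\in C$. If $C=\emptyset$, fix $x_0\in\Omega$ and
replace $u_n$ by $u_n-u_n(x_0)$. In both cases $u_n(x_0)$ is bounded, and there
are constants $b_n\le0\le a_n$ such that
\[
a_n-b_n=2n,\qquad b_n\le u_n\le a_n,\qquad u_n|_A=a_n,\qquad u_n|_B=b_n .
\]

\begin{claim}\label{cl:bound}
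The $u_n$ are uniformly bounded above on each compact subset of
$\Omega^*\setminus A$, and uniformly bounded below on each compact subset of
$\Omega^*\setminus B$.
\end{claim}

By symmetry it is enough to prove the upper bound. Suppose that
$m_n=\max_Ku_n\to+\infty$ along a subsequence, with
$K\subset\Omega^*\setminus A$ compact. We may enlarge $K$ so that it is connected
and contains $x_0$. We have $u_n\ge m_n$ on $A$, $u_n\le0$ on $B$ and
$u_n\le|f|$ on $C$. So the intervals $I_n=[m_n/3,2m_n/3]$ satisfy (H). Let $t_n$
and $\Gamma$ be given by Proposition~\ref{prop:level}.

Take disjoint strongly convex open disks about the vertices. Their complement in
$\overline\Omega$ is a compact subset of $\Omega^*$, however small they are.
Since the geodesics of $\Gamma$ are proper, each of them is closed or has both
ends at vertices. Such a geodesic has finite length and cannot lie within one of
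the disks. So it meets the compact complement, and by local finiteness $\Gamma$
has finitely many components.

By the intermediate value theorem $\Gamma_n$ meets $K$ for large $n$, so
$\Gamma$ meets $K$. Thus some geodesic of $\Gamma$ lies in $\Omega$ or is an edge
in $B\cup C$. By items 2 and 3, $\Omega\setminus\Gamma$ has a positive component
$\PP$. By item 3, each edge in $B\cup C$ adjacent to $\PP$ belongs to $\Gamma$.
So $\PP$ is an inscribed polygon, and all its sides outside $A$ belong to
$\Gamma$. If $C=\emptyset$ then $\PP\ne\Omega$, because $u_n(x_0)<t_n$.

Item 4 extends from compact arcs to whole sides, since the flux across the short
remaining arcs is bounded by their length. With \eqref{eq:balance} it gives
\[
\alpha\ge F_{u_n}(\partial\PP\cap A)=-F_{u_n}(\partial\PP\setminus A)
\longrightarrow\gamma-\alpha .
\]
This contradicts \eqref{eq:JS}, and the claim is proved.

\medskip
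By the claim and compactness, a subsequence of $u_n$ converges to a minimal
graph $u$ on $\Omega$. We may assume that $a_n\to a\in[0,+\infty]$ and
$b_n\to b\in[-\infty,0]$. Extend $f$ by $a$ on $A$ and by $b$ on $B$. Let $p$ be
a point of an edge and $c$ a real number with $c>f(p)$. On a fixed small disk at
$p$, the boundary values of $u_n$ are at most $c$ for large $n$. The $u_n$ are
uniformly bounded above on this disk: by the claim if $p\notin A$, and because
$u_n\le a_n$ if $p\in A$. So \eqref{eq:barrier} holds for $u_n$ with $w$
independent of $n$, and $\limsup_pu\le c$. Arguing in the same way from below,
we see that $u$ has boundary values $f$ on all the edges.

If $C\ne\emptyset$, then $a_n=n=-b_n$ and $u$ is a solution. If $C=\emptyset$,
then $\alpha=\beta>0$ for $\PP=\Omega$. Suppose $b$ were finite. Then
$a=+\infty$, and Corollaries~\ref{cor:inf} and~\ref{cor:strict} would give
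$\alpha=F_u(A)=-F_u(B)<\beta$. So $b=-\infty$. Likewise $a=+\infty$, and $u$ is a
solution.
\end{proof}

\section{The case $\M=\HH$: unbounded domains}\label{sec:H2}

Now let $\Omega\subset\HH$ be an \emph{ideal Scherk domain} in the sense of
\cite{MRR}. Its boundary in the closed disk $\HH\cup\partial_\infty\HH$ consists
of finitely many edges $A_i,B_i,C_i$ as before, finitely many open arcs
$D_i\subset\partial_\infty\HH$, and their endpoints, the vertices. Neither two
$A_i$ nor two $B_i$ form a convex corner; a cusp at an ideal vertex is a convex
corner. We write $D=\bigcup D_i$. The continuous data $f$ are now given on
$C\cup D$.

Inscribed polygons are defined as before, their boundary being taken in the
closed disk. Two vertices are joined by just one geodesic, so there are finitely
many inscribed polygons.

At the ideal vertices we choose disjoint closed horodisks $H_i$. They are taken
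small: $H_i$ contains no finite vertex, and meets only those edges of $A\cup B$
which end at its center. The lengths $\alpha,\beta,\gamma$ of an inscribed
polygon are now measured outside the $H_i$.

\begin{theorem}\label{th:ideal}
If $C\cup D\ne\emptyset$, the Dirichlet problem has a solution if and only if,
for some choice of the horodisks, every inscribed polygon satisfies
\eqref{eq:JS}.

If $C\cup D=\emptyset$, it has a solution if and only if, for some choice of the
horodisks, $\alpha=\beta$ for $\PP=\Omega$ and every other inscribed polygon
satisfies \eqref{eq:JS}. In this case the solution is unique up to an additive
constant.
\end{theorem}

\begin{remark}
These are Theorems 4.9 and 4.12 of \cite{MRR}. As there, uniqueness is not
asserted in the first case; that separate question is studied in
\cite[Section 4.3]{MRR}.
\end{remark}

The proof is that of Theorem~\ref{th:bounded}, once we have dealt with the ideal
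vertices and with the arcs at infinity.

\subsection{Ideal vertices}

Let $H_i(s)\subset H_i$ be the concentric horodisk at depth $s\ge0$. For an
inscribed polygon $\PP$, let $\partial_s\PP$ be the part of $\partial\PP$ outside
the $H_i(s)$, and let $\alpha_s,\beta_s,\gamma_s$ be the corresponding lengths.
Near an ideal vertex, $\PP$ is a finite union of cusps. So the total length
$\ell_s$ of the arcs $\PP\cap\partial H_i(s)$ is $O(e^{-s})$. In place of
\eqref{eq:balance}, every minimal graph $u$ on $\Omega$ satisfies, for large $s$,
\begin{equation}\label{eq:balance2}
|F_u(\partial_s\PP)|\le\ell_s .
\end{equation}
Of the two sides of a cusp, at most one is in $A$ and at most one is in $B$.
Hence $\gamma_s-2\alpha_s$ and $\gamma_s-2\beta_s$ are non-decreasing in $s$. If
$C\cup D=\emptyset$ and $\PP=\Omega$, each cusp has one side of each kind, so
$\alpha_s-\beta_s$ is constant.

\subsection{Arcs at infinity}

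Let $p\in D$. Choose a half-plane $\Pi$, with closure in $\Omega\cup D$, whose
arc at infinity contains $p$ in its interior. Let $\rho$ be the distance to the
geodesic $\partial\Pi$. On $\Pi$ we consider the function of Abresch and Sa Earp
\cite{SE},
\[
h=\log\coth(\rho/2).
\]
We have $X_h=-\nabla\rho/\cosh\rho$ and $\Div\nabla\rho=\tanh\rho$, so $h$ is a
minimal graph. It is positive, tends to $+\infty$ on $\partial\Pi$, and tends to
$0$ at $p$. Since the closed disk is compact, the maximum principle gives
\begin{equation}\label{eq:barrier2}
u\le c+h\quad\text{on }\Pi
\end{equation}
for every subsolution $u$ on $\Omega$ with $\limsup u\le c$ at each point of the
closed arc at infinity of $\Pi$. With $h$ in place of $w$ at the points of $D$,
the proof of Lemma~\ref{lem:perron} shows that bounded continuous data can be
prescribed on $D$ as well as on the edges.

\subsection{Solving the Dirichlet problem}

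\begin{proof}[Proof of Theorem~\ref{th:ideal}]
{\bf $\star$ Uniqueness when $C\cup D=\emptyset$.}
In the uniqueness proof of Theorem~\ref{th:bounded}, multiply $\zeta$ by a
$1$-Lipschitz cutoff equal to $1$ outside the $H_i(s)$ and to $0$ in the
$H_i(s+1)$. The product has compact support in $\Omega^*$. Since
$\Omega\cap H_i(s)$ has area $O(e^{-s})$, the integral of the norm of its
gradient is $O(\ve+e^{-s})$. We let $\ve\to0$ and $s\to\infty$, and conclude as
before.

\medskip\noindent
{\bf $\star$ The conditions are necessary.}
Start with any small horodisks. If $C\cup D=\emptyset$ and $\PP=\Omega$, then
\eqref{eq:balance2} and Corollary~\ref{cor:inf} give
$|\alpha_s-\beta_s|\le\ell_s$, so the constant $\alpha_s-\beta_s$ is zero. In all
other cases $\PP$ has a side in $\Omega$ or in $C$, and the earlier computation
gives
\[
2\alpha_s\le\gamma_s-\delta+\ell_s,\qquad 2\beta_s\le\gamma_s-\delta+\ell_s,
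\]
for large $s$, with $\delta>0$ independent of $s$. As there are finitely many
polygons, the horodisks $H_i(s)$ have the required property for large $s$.

\medskip\noindent
{\bf $\star$ The conditions are sufficient.}
Define $u_n$ as before, with $f$ truncated on $C\cup D$. We subtract $u_n(x_0)$
only when $C\cup D=\emptyset$. By \eqref{eq:barrier2}, applied to $\pm u_n$, each
point of $D$ has a neighborhood on which the $u_n$ are uniformly bounded. If
$C=\emptyset$ and $D\neq\emptyset$, we take $x_0\in\Omega$ in such a
neighborhood.

Let us check Claim~\ref{cl:bound}. If the upper bound fails, the same use of
Proposition~\ref{prop:level} gives $t_n\to+\infty$, a set $\Gamma$ and a positive
component $\PP$. By the bound just obtained, neither $\Gamma$ nor $\PP$
accumulates at a point of $D$. So each geodesic of $\Gamma$, being proper in
$\Omega^*$, joins two vertices, and there are finitely many of them. As before,
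$\PP$ is an inscribed polygon whose sides outside $A$ belong to $\Gamma$, and
$\PP\ne\Omega$ if $C\cup D=\emptyset$. Apply \eqref{eq:balance2} to $u_n$ and let
$n\to\infty$ with $s$ fixed. Item 4 gives
$\gamma_s-\alpha_s\le\alpha_s+\ell_s$. Hence
\[
0<\gamma_0-2\alpha_0\le\gamma_s-2\alpha_s\le\ell_s ,
\]
which is false for large $s$. This proves the claim.

So a subsequence of $u_n$ converges to a minimal graph $u$. As before, it takes
the values $a$, $b$, $f$ on $A$, $B$, $C$. It takes the values $f$ on $D$ by
\eqref{eq:barrier2}, applied to $\pm u_n$ on small half-planes. If
$C\cup D\ne\emptyset$ we are done. Otherwise, suppose $b$ were finite. Then
$a=+\infty$. For $\PP=\Omega$, Corollaries~\ref{cor:inf} and~\ref{cor:strict} and
\eqref{eq:balance2} would give $\alpha_s\le\beta_s-\delta+\ell_s$ for large $s$,
with a fixed $\delta>0$. This contradicts $\alpha_s=\beta_s$. So $b=-\infty$.
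Likewise $a=+\infty$, and $u$ is a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFM} L.~Caffarelli, M.~Feldman and R.~McCann, Constructing optimal maps
for Monge's transport problem as a limit of strictly convex costs,
\emph{J. Amer. Math. Soc.} 15 (2002), 1--26.

\bibitem{CR} P.~Collin and H.~Rosenberg, Construction of harmonic
diffeomorphisms and minimal graphs, \emph{Ann. of Math.} 172 (2010), 1879--1906.

\bibitem{DMN} A.~Del Prete, J.~M.~Manzano and B.~Nelli, The Jenkins-Serrin
problem in 3-manifolds with a Killing vector field, arXiv:2306.12195.

\bibitem{DG} S.~Dweik and W.~G\'orny, Optimal transport approach to Sobolev
regularity of solutions to the weighted least gradient problem,
arXiv:2112.13920.

\bibitem{EM} M.~Eichmair and J.~Metzger, Jenkins-Serrin-type results for the
Jang equation, \emph{J. Differential Geom.} 102 (2016), 207--242.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
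equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Giu} E.~Giusti, Generalized solutions for the mean curvature equation,
\emph{Pacific J. Math.} 88 (1980), 297--321.

\bibitem{JS} H.~Jenkins and J.~Serrin, Variational problems of minimal surface
type II. Boundary value problems for the minimal surface equation,
\emph{Arch. Rational Mech. Anal.} 21 (1966), 321--342.

\bibitem{Mas} U.~Massari, Problema di Dirichlet per l'equazione delle superfici
di curvatura media assegnata con dato infinito, \emph{Ann. Univ. Ferrara} 23
(1977), 111--141.

\bibitem{Maz} L.~Mazet, The Dirichlet problem for the minimal surfaces equation
and the Plateau problem at infinity, \emph{J. Inst. Math. Jussieu} 3 (2004),
397--420.

\bibitem{MRR} L.~Mazet, M.~M.~Rodr\'\i guez and H.~Rosenberg, The Dirichlet
problem for the minimal surface equation, with possible infinite boundary data,
over domains in a Riemannian surface, \emph{Proc. London Math. Soc.} 102 (2011),
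985--1023. Statements are numbered as in arXiv:0806.0498.

\bibitem{MRR2} L.~Mazet, M.~M.~Rodr\'\i guez and H.~Rosenberg, Minimal graphs
over Riemannian surfaces and harmonic diffeomorphisms, arXiv:1607.05061.

\bibitem{NR} B.~Nelli and H.~Rosenberg, Minimal surfaces in $\HH\times\R$,
\emph{Bull. Braz. Math. Soc.} 33 (2002), 263--292.

\bibitem{Pin} A.~L.~Pinheiro, A Jenkins-Serrin theorem in $M^2\times\R$,
\emph{Bull. Braz. Math. Soc.} 40 (2009), 117--148.

\bibitem{SE} R.~Sa Earp, Parabolic and hyperbolic screw motion surfaces in
$\HH\times\R$, \emph{J. Aust. Math. Soc.} 85 (2008), 113--143.

\bibitem{Sp} J.~Spruck, Interior gradient estimates and existence theorems for
constant mean curvature graphs in $M^n\times\R$, \emph{Pure Appl. Math. Q.} 3
(2007), 785--800.

\end{thebibliography}

\end{document}
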